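\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\pmp}{p{$.$}m{$.$}p{$.$}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\salg}{\sigma\text{-}\mathrm{alg}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\given}{\mathbin{|}}
\newcommand{\BL}{\mathscr{L}}
\newcommand{\HS}{\mathscr{H}}
\newcommand{\KS}{\mathscr{K}}
\newcommand{\aprod}{\rtimes_{\mathrm{alg}}}

\begin{document}

\title{Random rounding and zero Rokhlin entropy}
\author{Claude}
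\date{Autonomous unpublished manuscript}

\begin{abstract}
Seward proved that a part of the Koopman representation which is singular with the left-regular representation generates a $\sigma$-algebra of zero outer Rokhlin entropy. We give a short, self-contained proof of this theorem in its full relative and non-free form. A function in the singular part is scaled down and rounded at random to integer values. The rounded function has small Shannon entropy, and singularity provides a linear combination of its translates that is close to the original function.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a countable group and let $G \acts (X, \mu)$ be a probability-measure-preserving ({\pmp}) action on a standard probability space. For a collection $\mathcal{C}$ of Borel sets or functions, let $\salg_G(\mathcal{C})$ be the $G$-invariant $\sigma$-algebra that it generates; $\sigma$-algebras are always compared modulo null sets. Following Seward \cite{S1, SK}, the \emph{outer Rokhlin entropy} of a $\sigma$-algebra $\cF$ relative to a $G$-invariant $\sigma$-algebra $\Sigma$ is
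$$h_G(\cF \given \Sigma) = \inf \big\{ \sH(\alpha \given \Sigma) : \cF \subseteq \salg_G(\alpha) \vee \Sigma \big\}.$$
Here $\alpha$ ranges over countable Borel partitions and $\sH$ is Shannon entropy. A trivial $\Sigma$ is dropped from the notation.

The link between entropy and spectrum goes back to Rokhlin and Sinai \cite{RS}, who showed that $\Z$-actions of completely positive entropy have countable Lebesgue spectrum. Dooley and Golodets \cite{DG} extended this to countable amenable groups. For sofic groups, Hayes \cite{H, Ha} showed that the part of the Koopman representation which is singular with the left-regular representation contributes no sofic entropy. (One representation is \emph{singular} with another if none of its non-zero sub-representations embeds into the other.) Seward then proved the analogue for Rokhlin entropy and all countable groups. In its basic form, the main theorem of his paper reads as follows.

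\begin{thm}[Seward, \cite{SK}] \label{intro:koop}
Suppose that $G \acts (X, \mu)$ is free, and that $\HS \subseteq \BL^2_\mu(X)$ is a closed invariant subspace on which the Koopman representation is singular with the left-regular representation of $G$. Then $h_G(\salg_G(\HS)) = 0$.
\end{thm}

The purpose of this paper is to give a simpler proof. We prove the general version \cite[Thm. 4.1]{SK}, which allows stabilizers and is relative to an arbitrary factor; see Theorem \ref{thm:koop}. The assumption made there that orbits are infinite will not be needed.

The only earlier proof known to us is Seward's. It argues by contraposition and builds a ``past'' for the action, using several results from his work on Sinai's factor theorem \cite{S18}. These are the existence of class-bijective factors of small entropy, a decomposition of each orbit into an ordered family of $\Z$-orbits, a comparison of the resulting past $\sigma$-algebras, and an upper bound for Rokhlin entropy by a relative Kolmogorov--Sinai entropy. It also uses countable sub-additivity of Rokhlin entropy \cite{AS}. We use none of these, nor any other theorem of ergodic theory. Beyond basic measure theory, we need only the polar decomposition and elementary properties of Shannon entropy.

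Our argument constructs the required partitions directly. Take $\psi \in \HS$ and a small $\delta > 0$, and round the values of $\delta \psi$ up or down at random, without bias. The result $q$ is integer-valued and has small mean absolute value, so it has small entropy. If the roundings along an orbit are independent, then the error $q - \delta \psi$ is white noise, and the effect of a group ring element on it is controlled by the left-regular representation. By singularity, some element of the group ring nearly fixes $\psi$ and nearly annihilates the noise. Applied to $q / \delta$, it nearly returns $\psi$.

The ingredients have precedents. Separating singular representations by elements of the algebra (Lemma \ref{lem:separate}) is standard, and its use in entropy theory is due to Hayes \cite{H, Ha}, who applied such elements to count sofic microstates. In signal processing, random rounding is called dithered quantization \cite{GS}, and Zamir and Feder \cite{ZF} combined it with linear filters to code stationary sources. To find the randomness inside $X$ itself we label the cells of a fine partition independently, a device we take from Ab\'ert and Weiss \cite{AW} (see Tucker-Drob \cite{TD} for non-free actions). Our contribution is to combine these ideas into a bound on Rokhlin entropy. Everything we need from them is proved below.

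\section{Crossed products and singular *-representations} \label{sec:rep}

We work in the setting of \cite{Ha, SK}, and the following notation is fixed for the rest of the paper. Let $G \acts (X, \mu)$ be a {\pmp} action and let $\phi : (X, \mu) \rightarrow (Y, \nu)$ be a factor map. Put $\Sigma = \phi^{-1}(\Borel(Y))$. Let $\omega$ be the distribution of $(\Stab(x), \phi(x))$ on $\Sub(G) \times Y$, where $\Sub(G)$ is the space of subgroups of $G$.

The unital $*$-algebra $A = \BL^\infty_\nu(Y) \aprod G$ consists of the finite sums $a = \sum_g s_g u_g$ with $s_g \in \BL^\infty_\nu(Y)$. The $u_g$ are unitaries satisfying $u_g u_h = u_{gh}$ and $u_g s = (s \circ g^{-1}) u_g$. The generalized Koopman $*$-representation $\rho$ of $A$ acts on $\BL^2_\mu(X)$, and the generalized left-regular $*$-representation $\lambda$ acts on
$$\KS = \int_{\Sub(G) \times Y}^\oplus \ell^2(\Gamma \backslash G) \ d \omega(\Gamma, y).$$
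They are given by
\begin{align*}
(\rho(s u_g) f)(x) & = s(\phi(x)) \, f(g^{-1} \cdot x),\\
(\lambda(s u_g) \eta)(\Gamma, y)(\Gamma h) & = s(y) \, \eta(g^{-1} \Gamma g, g^{-1} \cdot y)(g^{-1} \Gamma h).
\end{align*}
If the action is free and $Y$ is a point, then $A = \C[G]$ and these are the usual Koopman and left-regular representations. Let $\xi \in \KS$ be the vector $\xi(\Gamma, y) = 1_{\{\Gamma\}}$, so that $(\lambda(a) \xi)(\Gamma, y) = \sum_g s_g(y) 1_{\{\Gamma g\}}$.

It is convenient to view $a = \sum_g s_g u_g$ as a matrix on each orbit. Choose bounded Borel representatives of its finitely many non-zero coefficients, and set
$$a(x, z) = \sum_{g \,:\, g^{-1} \cdot x = z} s_g(\phi(x)) \qquad (x \in X, \ z \in G \cdot x).$$
Each row of this matrix has finitely many non-zero entries. For $\Gamma = \Stab(x)$, the bijection $\Gamma g \mapsto g^{-1} \cdot x$ from $\Gamma \backslash G$ to $G \cdot x$ identifies $(\lambda(a) \xi)(\Gamma, \phi(x))$ with the row $a(x, \cdot)$. Hence
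\begin{equation} \label{eqn:matrix}
(\rho(a) f)(x) = \sum_z a(x, z) f(z), \qquad \|\lambda(a) \xi\|^2 = \int_X \sum_z |a(x, z)|^2 \ d \mu(x).
\end{equation}

We call a subspace $\HS \subseteq \BL^2_\mu(X)$ \emph{singular} if it is closed and $\rho(A)$-invariant and $\rho|_\HS$ is singular with $\lambda$. This hypothesis enters only through the next lemma.

\begin{lem} \label{lem:separate}
Let $\HS$ be singular, let $\psi \in \HS$, and let $\epsilon > 0$. Then there is $b \in A$ with $\|\rho(b) \psi - \psi\|_2 < \epsilon$ and $\|\lambda(b) \xi\| < \epsilon$.
\end{lem}

\begin{proof}
Let $V$ be the closure of $\{(\rho(b) \psi, \lambda(b) \xi) : b \in A\}$ in $\HS \oplus \KS$. We must show that $(\psi, 0) \in V$. As $V$ is invariant under the $*$-representation $\rho|_\HS \oplus \lambda$, the orthogonal projection $P$ onto $V$ is $A$-equivariant, and so is its off-diagonal block $T : \HS \rightarrow \KS$. The partial isometry in the polar decomposition of $T$ embeds the sub-representation $\HS \ominus \ker T$ into $\lambda$, so $T = 0$ by singularity. The other off-diagonal block is $T^*$, so $P$ is block diagonal. Since $P$ fixes $(\psi, \xi)$, it therefore fixes $(\psi, 0)$.
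\end{proof}

\section{The Koopman representation and random rounding}

In this section we approximate the functions in a singular subspace using sparse functions with values in the Gaussian integers $\Z[i]$. The symbol $\Exp$ denotes expectation over auxiliary random choices, never integration over $X$.

Let $U$ be uniformly distributed in $[0, 1)$. For $t \in \R$, the integer $\lfloor t + U \rfloor$ equals $\lfloor t \rfloor + 1$ with probability $t - \lfloor t \rfloor$ and equals $\lfloor t \rfloor$ otherwise. So it has mean $t$ and lies within distance $1$ of $t$. Its absolute value has mean $|t|$, because consecutive integers never have opposite signs. For $w \in \C$ it follows that the rounding
$$r(w, U) = \lfloor \operatorname{Re} w + U \rfloor + i \lfloor \operatorname{Im} w + U \rfloor \in \Z[i]$$
satisfies
\begin{equation} \label{eqn:round}
\Exp \, r(w, U) = w, \qquad |r(w, U) - w|^2 \leq 2, \qquad \Exp \, |r(w, U)| \leq 2 |w|.
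\end{equation}

\begin{lem} \label{lem:round}
For every $f \in \BL^2_\mu(X)$, $a \in A$, and $\delta > 0$, there is a $\Z[i]$-valued $q \in \BL^2_\mu(X)$ with
\begin{equation} \label{eqn:goal}
\|q\|_1 + \|\rho(a)(q - f)\|_2^2 \leq 2 \|f\|_1 + 2 \|\lambda(a) \xi\|^2 + \delta.
\end{equation}
\end{lem}

\begin{proof}
Write $a = \sum_g s_g u_g$ and fix a Borel representative of $f$. Since $X$ is standard, it has a sequence of finite Borel partitions $\beta_n$, each refining the last, which separates points. Give the cells of $\beta_n$ independent labels, uniformly distributed in $[0, 1)$, and let $U_n(x)$ be the label of the cell containing $x$. Define random Borel functions
$$q_n(x) = r(f(x), U_n(x)), \qquad e_n = q_n - f.$$
By (\ref{eqn:round}) we have $|e_n|^2 \leq 2$, so $q_n \in \BL^2_\mu(X)$. By (\ref{eqn:round}) and Tonelli's theorem, $\Exp \|q_n\|_1 \leq 2 \|f\|_1$.

Fix $x \in X$. For all large $n$, the finitely many points $z$ with $a(x, z) \neq 0$ lie in distinct cells of $\beta_n$. The corresponding random variables $e_n(z)$ are then independent with mean zero, so
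$$\Exp \, |(\rho(a) e_n)(x)|^2 = \sum_z |a(x, z)|^2 \, \Exp |e_n(z)|^2 \leq 2 \sum_z |a(x, z)|^2.$$
For every $n$ and $x$, the left-hand side is at most the constant $2 (\sum_g \sup |s_g|)^2$. We may therefore integrate over $x$ using the reverse Fatou lemma, and (\ref{eqn:matrix}) gives
$$\limsup_{n \rightarrow \infty} \Exp \|\rho(a) e_n\|_2^2 \leq 2 \|\lambda(a) \xi\|^2.$$
Thus for large $n$ the inequality (\ref{eqn:goal}) with $q = q_n$ holds in expectation. Hence it holds for some choice of the labels.
\end{proof}

\begin{cor} \label{cor:sparse}
Let $\HS$ be singular, let $\psi \in \HS$, and let $\epsilon > 0$. Then there are $a \in A$ and a $\Z[i]$-valued $q \in \BL^2_\mu(X)$ with $\|q\|_1 < \epsilon$ and $\|\rho(a) q - \psi\|_2 < \epsilon$.
\end{cor}

\begin{proof}
Let $\delta > 0$. By Lemma \ref{lem:separate} there is $b \in A$ with $\|\rho(b) \psi - \psi\|_2 < \delta^2$ and $\|\lambda(b) \xi\| < \delta^2$. Put $f = \delta \psi$ and $a = b / \delta$, so that $\rho(a) f = \rho(b) \psi$ and $\|\lambda(a) \xi\| < \delta$. Lemma \ref{lem:round} provides $q$ with
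$$\|q\|_1 + \|\rho(a) q - \rho(b) \psi\|_2^2 \leq 2 \delta \|\psi\|_1 + 2 \delta^2 + \delta.$$
Both conclusions follow when $\delta$ is small enough.
\end{proof}

\section{Entropy consequences of singularity}

We can now prove Seward's theorem in general. Theorem \ref{intro:koop} is the case where the action is free and $Y$ is a point.

\begin{thm} \label{thm:koop}
Let $G \acts (X, \mu)$ be any {\pmp} action with a factor $G \acts (Y, \nu)$, and let $\Sigma$, $A$, $\rho$, and $\lambda$ be as in Section \ref{sec:rep}. Let $\HS \subseteq \BL^2_\mu(X)$ be a closed $\rho(A)$-invariant subspace such that $\rho|_\HS$ is singular with $\lambda$. Then for every $\epsilon > 0$ there is a countable Borel partition $\alpha$ with
$$\sH(\alpha) < \epsilon \qquad \text{and} \qquad \salg_G(\HS) \subseteq \salg_G(\alpha) \vee \Sigma.$$
In particular, $h_G(\salg_G(\HS) \given \Sigma) = 0$.
\end{thm}

Since the bound is on the unconditional entropy of $\alpha$, the conclusion also holds for the variant of Rokhlin entropy in \cite{AS, S18}, which additionally conditions on the invariant sets.

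The proof uses one familiar estimate. For a Borel function $q : X \rightarrow \Z[i]$, write $\sH(q)$ for the Shannon entropy of the partition into level sets of $q$.

\begin{lem} \label{lem:shannon}
For every $\epsilon > 0$ there is $\delta > 0$ such that every Borel $q : X \rightarrow \Z[i]$ with $\|q\|_1 < \delta$ has $\sH(q) < \epsilon$.
\end{lem}

\begin{proof}
For $t > 0$ set $Z(t) = \sum_{k \in \Z[i]} e^{-t |k|} < \infty$. Gibbs' inequality gives
$$\sH(q) \leq - \sum_{k \in \Z[i]} \mu(q^{-1}(k)) \log \frac{e^{-t |k|}}{Z(t)} = t \|q\|_1 + \log Z(t).$$
Since $Z(t) \rightarrow 1$ as $t \rightarrow \infty$, we can fix $t$ with $\log Z(t) < \epsilon / 2$ and take $\delta = \epsilon / (2 t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:koop}]
Let $(\psi_n)_{n \geq 1}$ list a countable dense subset of $\HS$, with each element repeated infinitely often. By Corollary \ref{cor:sparse} and Lemma \ref{lem:shannon}, there are $a_n \in A$ and square-integrable Borel functions $q_n : X \rightarrow \Z[i]$ with
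$$\|q_n\|_1 < 2^{-n}, \qquad \sH(q_n) < 2^{-n} \epsilon, \qquad \|\rho(a_n) q_n - \psi_n\|_2 < 2^{-n}.$$
As $\sum_n \|q_n\|_1 < \infty$, for almost every $x$ the sequence $(q_n(x))_{n \geq 1}$ has only finitely many non-zero terms. Redefine every $q_n$ to be $0$ on the exceptional null set. The level sets of $x \mapsto (q_n(x))_{n \geq 1}$ then form a countable Borel partition $\alpha$. By monotone convergence of the information functions and sub-additivity of Shannon entropy,
$$\sH(\alpha) = \lim_{n \rightarrow \infty} \sH(q_1, \ldots, q_n) \leq \sum_{n \geq 1} \sH(q_n) < \epsilon.$$

Set $\cF = \salg_G(\alpha) \vee \Sigma$. Each $\rho(a_n) q_n$ is a finite sum of translates of $q_n$ with $\Sigma$-measurable coefficients, so it is $\cF$-measurable. Every element of our dense set is the limit of a subsequence of these functions. The $\cF$-measurable functions form a closed subspace of $\BL^2_\mu(X)$, which therefore contains $\HS$. Since $\cF$ is $G$-invariant, $\salg_G(\HS) \subseteq \cF$. Finally, $\sH(\alpha \given \Sigma) \leq \sH(\alpha) < \epsilon$ and $\epsilon$ was arbitrary, so $h_G(\salg_G(\HS) \given \Sigma) = 0$.
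\end{proof}

\section{Completely positive entropy}

We close by recalling from \cite{H, Ha, SK} how the theorem is applied. The action is \emph{CPE$^+$ relative to $Y$} if $h_G(\cF \given \Sigma) > 0$ for every $\sigma$-algebra $\cF$ strictly containing $\Sigma$. We identify $\BL^2_\nu(Y)$ with the $\Sigma$-measurable functions in $\BL^2_\mu(X)$.

\begin{cor}[Seward, \cite{SK}] \label{cor:cpe}
If $G \acts (X, \mu)$ is CPE$^+$ relative to $Y$, then the restriction of $\rho$ to $\BL^2_\mu(X) \ominus \BL^2_\nu(Y)$ embeds into $\lambda^{\oplus \N}$.
\end{cor}

\begin{proof}
In $\BL^2_\mu(X) \ominus \BL^2_\nu(Y)$, take a maximal family of pairwise orthogonal non-zero sub-representations, each of which embeds into $\lambda$. The family is countable by separability. Its orthogonal complement $\HS$ in $\BL^2_\mu(X) \ominus \BL^2_\nu(Y)$ is singular by maximality. Theorem \ref{thm:koop} gives $h_G(\salg_G(\HS) \vee \Sigma \given \Sigma) = 0$, so $\salg_G(\HS) \subseteq \Sigma$. Thus $\HS$ is both contained in and orthogonal to $\BL^2_\nu(Y)$, and so $\HS = \{0\}$.
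\end{proof}

For free actions, this embedding is what yields relative mixing and, for non-amenable groups, relative spectral gap; see \cite{Ha}. The embedding in the opposite direction is a separate result, which \cite{SK} derives from the factor theorem of \cite{S18} and which we do not reprove.

\end{document}
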